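\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\title[Compact Products of Hankel and Toeplitz Operators]
{A Short Proof of the Compactness Criterion for\\
Products of Hankel and Toeplitz Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hankel operator, Toeplitz operator, Hardy space, support set, mean oscillation}
\subjclass{Primary 47B35; Secondary 30H10, 42B25}

\begin{document}

\begin{abstract}
Chu determined, in terms of support sets, when the product $H_fT_g$ of a Hankel
operator and a Toeplitz operator on the Hardy space is compact. We give a short
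proof of this theorem from textbook facts. One dyadic stopping time takes the
place of the distribution function inequality and of the theory of Toeplitz
products built on it.
\end{abstract}

\maketitle

\section{Introduction}

Write $\DD$ for the unit disk and $\sigma$ for normalized arc length on
$\partial\DD$. The spaces $L^p$ are taken with respect to $\sigma$, and
$\|\cdot\|$ is the norm of $L^2$. We denote by $P$ the orthogonal projection onto
the Hardy space $H^2\subset L^2$, and we put $Q=1-P$. A symbol $f\in L^\infty$
gives rise to a Toeplitz operator and a Hankel operator,
\[
T_fx=P(fx),\qquad H_fx=PU(fx)\qquad (x\in H^2),
\]
where $Ux(w)=\bar w\,x(\bar w)$. As $U$ is unitary and $PU=UQ$, we have
$H_f=U\cH_f$, where
\[
\cH_fx=Q(fx).
\]
All our computations will be done with $\cH_f$.

For a single operator, compactness is classical. The operator $T_f$ is compact
only when $f=0$, and Hartman \cite{har} showed that $H_f$ is compact exactly when
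$f\in H^\infty+C$, with $C$ the continuous functions on the circle. For products
the answer is local, and it is expressed through the support sets recalled in
Section 2. The model result is due to Axler, Chang and Sarason \cite{acs} and
Volberg \cite{vol}.

\begin{thm}\label{ACS}
For $f,g\in L^\infty$, the operator $H_f^*H_g$ is compact if and only if
\begin{equation}\label{either}
f|_S\in H^\infty|_S\quad\text{or}\quad g|_S\in H^\infty|_S
\qquad\text{for every support set } S.
\end{equation}
\end{thm}

Zheng \cite{zh} later gave an equivalent condition in terms of reproducing
kernels. Our subject is the corresponding theorem for a mixed product, which is
the main result of Chu \cite[Theorem 1.5]{chu}.

\begin{thm}\label{M}
For $f,g\in L^\infty$, the operator $H_fT_g$ is compact if and only if every
support set $S$ satisfies at least one of the following conditions:
\begin{enumerate}
\item $f|_S\in H^\infty|_S$;
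\item $g|_S\in H^\infty|_S$ and $(fg)|_S\in H^\infty|_S$.
\end{enumerate}
\end{thm}

The hard direction is sufficiency. Chu obtains it from a theorem of Guo and Zheng
\cite{gz05} on finite sums of finite products of Toeplitz operators, which rests
on a distribution function inequality for a generalized area function. That proof
also draws on the symbol map of Barr\'ia and Halmos \cite{bh} and on localization
lemmas from \cite{gor} and \cite{gz03}. Gu, Li and Ma \cite{glm} have since
treated block operators, using Douglas algebras and the localization techniques of
\cite{acs,vol,zh}.

The proof below uses none of these results, nor Theorem \ref{ACS}, nor the
Chang--Marshall theorem. It needs the M.~Riesz theorem, the Hardy--Littlewood
maximal theorem, the basic properties of representing measures and, for necessity
only, the corona theorem, which \cite{chu} uses as well. The idea is that under
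\eqref{either} the ranges of $\cH_f$ and $\cH_g$ are asymptotically disjointly
supported, and not merely asymptotically orthogonal.

\begin{thm}\label{D}
Let $f,g\in L^\infty$ satisfy \eqref{either}. If $x_n\to0$ and $y_n\to0$ weakly in
$H^2$, then
\[
\int|\cH_fx_n|\,|\cH_gy_n|\,d\sigma\to0 .
\]
\end{thm}

Because the absolute values are inside the integral, a bounded factor can be
inserted at no cost, and sufficiency in Theorem \ref{M} follows at once.

Section 2 lists the facts we quote. Theorem \ref{D} is proved in Section 3.
Section 4 contains the lemma needed for necessity, and Section 5 completes the
proof of Theorem \ref{M}.

\section{Preliminaries}

For $z\in\DD$ put
\[
k_z(w)=\frac{\sqrt{1-|z|^2}}{1-\bar zw},\qquad
\phi_z(w)=\frac{z-w}{1-\bar zw},\qquad d\mu_z=|k_z|^2\,d\sigma .
\]
Then $\|k_z\|=1$, $H^2=\phi_zH^2\oplus\mathbb Ck_z$, and
$\int v\circ\phi_z\,d\sigma=\int v\,d\mu_z$ for $v\in L^1$. We need two
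identities. The first is standard, and the second is a form of
\cite[Lemma 5.2]{chu}.

\begin{prop}
Let $f,g\in L^\infty$ and $K=\cH_fT_g$. For $x\in H^2$ and $z\in\DD$,
\begin{align}
Kx&=\cH_{fg}x-Q(f\,\cH_gx),\label{id1}\\
K(\phi_zx)-Q(\phi_zKx)&=\langle g\phi_zx,k_z\rangle\,\cH_fk_z.\label{id2}
\end{align}
\end{prop}

\begin{proof}
For \eqref{id1}, apply $v\mapsto Q(fv)$ to $T_gx=gx-\cH_gx$. Next, the function
$T_g(\phi_zx)-\phi_zT_gx\in H^2$ is orthogonal to $\phi_zH^2$, so it equals
$\langle g\phi_zx,k_z\rangle k_z$. Applying $\cH_f$ and using
$\cH_f(\phi_zy)=Q(\phi_z\cH_fy)$ for $y\in H^2$ gives \eqref{id2}.
\end{proof}

We turn to maximal ideal spaces, for which see \cite[Chapter 10]{hofb} and
\cite[Chapters V, VIII, IX]{gar}. The maximal ideal space $M(H^\infty)$ is compact
and contains $\DD$, and $M(H^\infty+C)=M(H^\infty)\setminus\DD$. A net in $\DD$
that converges in $M(H^\infty)$ has its limit outside $\DD$ exactly when
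$|z|\to1$. Carleson's corona theorem says that $\DD$ is dense in $M(H^\infty)$.

We identify $L^\infty$ with the continuous functions on $M(L^\infty)$. Each
$m\in M(H^\infty)$ is represented on $H^\infty$ by a unique probability measure
$\mu_m$ on $M(L^\infty)$. For $m=z\in\DD$, integration against it agrees with
integration against the measure $\mu_z$ above. The \emph{support sets} are the
closed supports of the measures $\mu_m$ with $m\in M(H^\infty+C)$. If
$v\in L^\infty$ is real, the outer function $h$ with $|h|=e^v$ is invertible in
$H^\infty$, and
\begin{equation}\label{log}
\int v\,d\mu_m=\log|m(h)| .
\end{equation}
The right side is continuous in $m$. By linearity,
\begin{equation}\label{cont}
\int v\,d\mu_z\to\int v\,d\mu_m\qquad\text{as } z\to m,\text{ for every }v\in L^\infty.
\end{equation}

Finally we recall some real analysis \cite[Chapters I, III]{gar}. We write
$|E|=\sigma(E)$, and $A\lesssim B$ means that $A$ is at most an absolute constant
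times $B$. The projection $Q$ is bounded on $L^{6/5}$ (M.~Riesz), and the
Hardy--Littlewood maximal operator $\cM$ is bounded on $L^{4/3}$. Thus
\begin{equation}\label{N}
Nx:=\bigl(\cM(|x|^{3/2})\bigr)^{2/3}\quad\text{satisfies}\quad\|Nx\|\lesssim\|x\|.
\end{equation}
For an arc $I$ with midpoint $\zeta_I$, let $z_I=(1-|I|)\zeta_I$. The usual
estimates of the Poisson kernel give, for $v\ge0$,
\begin{equation}\label{poisson}
\frac1{|I|}\int_Iv\,d\sigma\lesssim\int v\,d\mu_{z_I}\lesssim\cM v(\zeta)
\qquad(\zeta\in I).
\end{equation}

\section{Proof of Theorem \ref{D}}

Let $X_I$ be the mean of a function $X$ over the arc $I$, and let
\[
\Omega(X,I)=\frac1{|I|}\int_I|X-X_I|\,d\sigma
\]
be its mean oscillation. For $f\in L^\infty$ and $z\in\DD$, set
\[
d_f(z)=\inf_{h\in H^\infty}\|f-h\|_{L^6(\mu_z)}\le\|f\|_\infty .
\]
We use two lemmas. The first is modeled on Str\"omberg's sharp function estimate
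for commutators (see \cite{jan}).

\begin{lem}\label{osc}
Let $f\in L^\infty$ and $x\in H^2$. For every arc $I$ and every $\zeta\in I$,
\[
\Omega(\cH_fx,I)\lesssim d_f(z_I)\,Nx(\zeta).
\]
\end{lem}

\begin{proof}
Put $z=z_I$ and $X=\cH_fx$. Take $h\in H^\infty$ and let $v=(f-h)x$, so that
$v=Pv+X$. Composition with $\phi_z$ preserves both $H^2$ and the space of its
complex conjugates. Hence $Q(v\circ\phi_z)=X\circ\phi_z-c$ for some constant $c$.
By the inequalities of M.~Riesz and H\"older,
\[
\int|X-c|\,d\mu_z=\|Q(v\circ\phi_z)\|_{L^1}\lesssim\|v\|_{L^{6/5}(\mu_z)}
\le\|f-h\|_{L^6(\mu_z)}\,\|x\|_{L^{3/2}(\mu_z)} .
\]
Since $\Omega(X,I)\le\frac2{|I|}\int_I|X-c|\,d\sigma$, the lemma follows from
\eqref{poisson} on taking the infimum over $h$.
\end{proof}

The second lemma is a bilinear relative of the Fefferman--Stein inequality
\cite{fs}. Its proof is the iterated Calder\'on--Zygmund stopping time familiar
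from the John--Nirenberg theorem and from sparse domination (see, for example,
\cite{lor}). Dyadic arcs are those obtained from the circle by repeated bisection.

\begin{lem}\label{stop}
Let $X,Y\in L^2$, let $0\le G\in L^1$, and let $I_0$ be a dyadic arc. Suppose that
$\Omega(X,I)\,\Omega(Y,I)\le G$ a.e.\ on $I$, for every dyadic arc $I\subset I_0$.
Then
\[
\int_{I_0}|X-X_{I_0}|\,|Y-Y_{I_0}|\,d\sigma\le24\int_{I_0}G\,d\sigma .
\]
\end{lem}

\begin{proof}
Write $\Lambda(I)=\int_I|X-X_I||Y-Y_I|\,d\sigma$. Fix a dyadic $I\subset I_0$ and
put $a=\Omega(X,I)$. Let $J$ run through the maximal dyadic subarcs of $I$ on
which the mean of $|X-X_I|$ exceeds $2a$, and let $R_I=I\setminus\bigcup J$. Then
$|R_I|\ge|I|/2$, and $|X-X_I|\le2a$ a.e.\ on $R_I$. By maximality, the mean of
$|X-X_I|$ on each $J$ is at most $4a$, so
\[
|X_J-X_I|\le4a,\qquad\Omega(X,J)\le8a .
\]
On $J$ we have
\[
|X-X_I||Y-Y_I|\le4a|Y-Y_I|+|X-X_J||Y_J-Y_I|+|X-X_J||Y-Y_J| .
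\]
The integral of the middle term over $J$ is at most
$8a|J||Y_J-Y_I|\le8a\int_J|Y-Y_I|\,d\sigma$. Adding the contributions of $R_I$ and
of all the arcs $J$, we get
\[
\Lambda(I)\le12a\,\Omega(Y,I)\,|I|+\sum_J\Lambda(J)
\le24\int_{R_I}G\,d\sigma+\sum_J\Lambda(J).
\]
Apply this to $I_0$, then to each of the selected arcs, and so on. The sets $R_I$
that occur are pairwise disjoint. The arcs selected at step $k$ are disjoint, and
their union $F_k$ has measure at most $2^{-k}$. By the Cauchy--Schwarz inequality
and $\int_J|X-X_J|^2\le\int_J|X|^2$ (likewise for $Y$), the sum of $\Lambda(J)$
over these arcs is at most $\|1_{F_k}X\|\,\|Y\|$. Therefore
\[
\Lambda(I_0)\le24\int_{I_0}G\,d\sigma+\|1_{F_k}X\|\,\|Y\|,
\]
and the last term tends to $0$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
We claim first that
\begin{equation}\label{dd}
d_f(z)\,d_g(z)\to0\qquad\text{as }|z|\to1 .
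\end{equation}
Otherwise, by compactness, the product is bounded away from $0$ along a net
converging to some $m\in M(H^\infty+C)$. By \eqref{either}, one of the symbols,
say $f$, agrees with some $h\in H^\infty$ on the support of $\mu_m$. Then
\eqref{cont} gives $d_f(z)^6\le\int|f-h|^6\,d\mu_z\to0$ along the net. As $d_g$ is
bounded, this is a contradiction.

Put $X_n=\cH_fx_n$ and $Y_n=\cH_gy_n$. We may assume that $\|x_n\|,\|y_n\|\le1$.
Given $\varepsilon>0$, use \eqref{dd} to choose $k$ such that
$d_f(z_I)d_g(z_I)\le\varepsilon$ whenever $|I|\le2^{-k}$. Let $E$ be the operator
that averages over the dyadic arcs of measure $2^{-k}$. By Lemma \ref{osc}, we can
apply Lemma \ref{stop} to $X_n,Y_n$ on each of these arcs, with $G$ an absolute
constant times $\varepsilon\,Nx_n\,Ny_n$. Summing over the arcs and using
\eqref{N}, we obtain
\[
\int|X_n-EX_n|\,|Y_n-EY_n|\,d\sigma\lesssim\varepsilon\,\|Nx_n\|\,\|Ny_n\|
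\lesssim\varepsilon .
\]
The sequences $X_n$ and $Y_n$ are bounded and weakly null in $L^2$, and $E$ has
finite rank, so $\|EX_n\|\to0$ and $\|EY_n\|\to0$. Hence
$\limsup_n\int|X_n||Y_n|\,d\sigma\lesssim\varepsilon$, and $\varepsilon$ was
arbitrary.
\end{proof}

\section{The Local Condition}

For necessity we must be able to recognize when $f|_S\in H^\infty|_S$. The
equivalence of (a) and (b) below is due to Gorkin and Zheng
\cite[Lemmas 2.5, 2.6]{gor}. Passing through (c) gives it a short direct proof.
The use of $\int\log|1+tf|\,d\mu_m$ is borrowed from the theory of logmodular
algebras \cite{hof}.

\begin{lem}\label{loc}
Let $f\in L^\infty$ and $m\in M(H^\infty+C)$, and let $S$ be the support of
$\mu_m$. For any net $z\to m$ in $\DD$, these conditions are equivalent:
\begin{enumerate}
\item[(a)] $f|_S\in H^\infty|_S$;
\item[(b)] $\|\cH_fk_z\|\to0$ along the net;
\item[(c)] $\int fh\,d\mu_m=0$ for every $h\in H^\infty$ with $m(h)=0$.
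\end{enumerate}
\end{lem}

\begin{proof}
(a)$\Rightarrow$(b). If $f|_S=h|_S$ with $h\in H^\infty$, then by \eqref{cont},
\[
\|\cH_fk_z\|^2=\|\cH_{f-h}k_z\|^2\le\int|f-h|^2\,d\mu_z\to0 .
\]

(b)$\Rightarrow$(c). The function $\overline{(h-h(z))}\,k_z$ is orthogonal to
$H^2$, so
\[
\Bigl|\int f\,(h-h(z))\,d\mu_z\Bigr|
=\bigl|\bigl\langle\cH_fk_z,\overline{(h-h(z))}\,k_z\bigr\rangle\bigr|
\le2\|h\|_\infty\|\cH_fk_z\| .
\]
If $m(h)=0$, the left side tends to $|\int fh\,d\mu_m|$ by \eqref{cont}.

(c)$\Rightarrow$(a). After subtracting a constant and rescaling, we may assume
that $\int f\,d\mu_m=0$ and $\|f\|_\infty\le1/2$. Then $\int fh\,d\mu_m=0$ for all
$h\in H^\infty$. For complex $t$ with $|t|<2$, let $h_t$ be the outer function
with modulus $1/|1+tf|$. The function $u_t=(1+tf)h_t$ is unimodular and
$\int u_t\,d\mu_m=m(h_t)$. So by \eqref{log},
\[
0\ge\log\Bigl|\int u_t\,d\mu_m\Bigr|=-\int\log|1+tf|\,d\mu_m .
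\]
The right side is harmonic in $t$ and vanishes at $t=0$. By the maximum principle
it vanishes identically. Thus $|\int u_1\,d\mu_m|=1$, which forces $u_1$ to equal
a constant $c$ almost everywhere with respect to $\mu_m$, and hence everywhere on
$S$ by continuity. On $S$, then, $f$ agrees with $c/h_1-1\in H^\infty$.
\end{proof}

\section{Proof of the Main Theorem}

Let $K=\cH_fT_g$. Since $H_fT_g=UK$, it is enough to prove Theorem \ref{M} for
$K$.

\begin{proof}[Proof of Theorem \ref{M}]
\emph{Necessity.} Assume that $K$ is compact, and let $S$ be the support of
$\mu_m$, where $m\in M(H^\infty+C)$. By the corona theorem we can fix a net
$z\to m$ in $\DD$. Along it $|z|\to1$.

Suppose first that $g|_S\notin H^\infty|_S$. Lemma \ref{loc} provides
$h\in H^\infty$ with $m(h)=0$ and $\int gh\,d\mu_m\ne0$. Put
\[
x_z=\frac{h-h(z)}{\phi_z}\,k_z\in H^2 .
\]
The functions $x_z$ and $\phi_zx_z$ are bounded in modulus by
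$2\|h\|_\infty|k_z|$. So they are bounded in $H^2$ and tend to $0$ pointwise in
$\DD$, hence weakly. By \eqref{id2} and the compactness of $K$,
\[
\Bigl|\int g\,(h-h(z))\,d\mu_z\Bigr|\;\|\cH_fk_z\|
\le\|K(\phi_zx_z)\|+\|Kx_z\|\to0 .
\]
The integral tends to $\int gh\,d\mu_m\neq0$. Therefore $\|\cH_fk_z\|\to0$, and
Lemma \ref{loc} gives condition (1).

Suppose instead that $g|_S\in H^\infty|_S$. Then $\|\cH_gk_z\|\to0$ by Lemma
\ref{loc}. Since $k_z\to0$ weakly, \eqref{id1} yields
\[
\|\cH_{fg}k_z\|\le\|Kk_z\|+\|f\|_\infty\|\cH_gk_z\|\to0 .
\]
So $(fg)|_S\in H^\infty|_S$ by Lemma \ref{loc}, and condition (2) holds.

\medskip
\emph{Sufficiency.} The hypothesis says that both pairs $(f,g)$ and $(f,fg)$
satisfy \eqref{either}. Let $y_n\to0$ weakly in $H^2$. Then $x_n=T_gy_n\to0$
weakly as well. Since $Ky_n=\cH_fx_n$ lies in the range of $Q$, \eqref{id1} gives
\begin{align*}
\|Ky_n\|^2&=\langle\cH_{fg}y_n-f\,\cH_gy_n,\ \cH_fx_n\rangle\\
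&\le\int|\cH_fx_n|\,|\cH_{fg}y_n|\,d\sigma
+\|f\|_\infty\int|\cH_fx_n|\,|\cH_gy_n|\,d\sigma .
\end{align*}
Both integrals tend to $0$ by Theorem \ref{D}. Hence $K$ is compact.
\end{proof}

\begin{rem}
Theorem \ref{D} also reproves the sufficiency half of Theorem \ref{ACS}. Assume
\eqref{either}, let $y_n\to0$ weakly, and put $x_n=H_f^*H_gy_n$. Then $x_n\to0$
weakly, and so $\|x_n\|^2=\langle\cH_gy_n,\cH_fx_n\rangle\to0$.
\end{rem}

\end{document}
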